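\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\BPI}{\mathsf{BPI}}
\newcommand{\TW}{\mathsf{TW}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Y}{\mathbf Y}
\newcommand{\Pow}{\mathcal P}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\rest}{\mathord{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{overviewtheorem}{Theorem}
\renewcommand{\theoverviewtheorem}{\Alph{overviewtheorem}}
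\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Divisible hulls without choice]
{Existence of divisible hulls does not imply the axiom of choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, over Zermelo--Fraenkel set theory, the statement that every
abelian group has a divisible hull does not imply the Axiom of Choice.
It holds, together with its analogue for modules over all left Noetherian
rings, in a model of Dependent Choice where choice for pairs fails.
It follows neither from Dependent Choice nor from the Boolean Prime Ideal
Theorem, and its analogue for arbitrary rings is equivalent to the Axiom
of Choice.
\end{abstract}

\maketitle

\section{Introduction}

The divisible hull is one of the basic constructions in the theory of
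abelian groups. A \emph{divisible hull} of an abelian group $B$ is a
divisible abelian group $D\supseteq B$ in which every nonzero element has
a nonzero multiple in $B$. The existence and uniqueness of hulls go back
to Baer~\cite{Baer}, and Eckmann and Schopf~\cite{ES} gave the treatment
by essential extensions that is now standard; see \cite[\S24]{Fuchs}.
These arguments use the Axiom of Choice ($\AC$). The existence statement
is Form~180 in the catalogue of Howard and Rubin~\cite{HR}, and our
subject is whether it implies $\AC$.

In Zermelo--Fraenkel set theory ($\ZF$), every abelian group $B$ embeds
in a divisible group, namely the quotient of $\Q^{(B)}$ by the kernel of
the natural map $\Z^{(B)}\to B$. The textbook proof cuts such a group
down to a hull by means of Zorn's lemma and the injectivity of divisible
groups. This last ingredient already has the full strength of choice.

\begin{theorem}[Blass {\cite{Blass79}}]\label{thm:blass}
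In $\ZF$, every divisible abelian group is injective if and only if
$\AC$ holds.
\end{theorem}

Nor can the choices in the construction be made canonically. Injective
hulls are in general not functorial~\cite{AHRT}, and Hodges and
Shelah~\cite{HS} proved that no formula without parameters provably
defines, in $\ZFC$, a divisible hull of each abelian group. Several
neighbouring existence theorems have turned out to imply $\AC$. For
bases of vector spaces this is due to Blass~\cite{Blass84}. It has
recently been proved without Foundation by Fernandes, Mezabarba and
Rodrigues~\cite{FMR}, and over any fixed field by Guo~\cite{Guo}.
Niemiro~\cite{Niemiro} has derived $\AC$ from the Nielsen--Schreier
theorem. To our knowledge, the corresponding question for divisible
hulls has remained undecided.

We answer it in the negative, and for a much larger class of modules.
In view of Theorem~\ref{thm:blass}, the right generalization of
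divisibility in $\ZF$ is Baer's condition. A left $R$-module $E$ is
\emph{Baer-injective} if every homomorphism from a left ideal of $R$ to
$E$ has the form $r\mapsto re$ for some $e\in E$. A \emph{Baer hull} of a
module $M$ is a Baer-injective essential extension of $M$. Under $\AC$
this is the injective hull, and for $R=\Z$ it is, in $\ZF$, the same as a
divisible hull. We write $\DC$ for the Axiom of Dependent Choice.

\begin{theorem}\label{thm:main}
If $\ZF$ is consistent, then so is $\ZF+\DC$ together with the following
statements:
\begin{enumerate}
\item every module over every left Noetherian ring has a Baer hull; in
particular, every abelian group has a divisible hull;
\item some family of $\aleph_1$ two-element sets has no choice function.
\end{enumerate}
Thus the existence of divisible hulls implies neither $\AC$, nor the
Boolean Prime Ideal Theorem \textup{(}$\BPI$\textup{)}, nor choice for
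pairs.
\end{theorem}

The hulls in this model are not accounted for by $\DC$. Indeed, the usual
weak forms of choice do not suffice to produce them.\footnote{We claim no
novelty for unprovability in $\ZF$ alone; for obstructions of that kind
see \cite{HS} and the references there.}

\begin{theorem}\label{thm:failure}
Every transitive model of $\ZF+V=L$ over which generic filters exist has,
for each of its infinite regular cardinals $\kappa$, an extension
satisfying $\ZF$ and $\DC_\lambda$ for all $\lambda<\kappa$ in which some
abelian group of exponent $4$ has no divisible hull. For $\kappa=\omega$
the extension satisfies $\BPI$. Correspondingly, if $\ZF$ is consistent,
then neither $\ZF+\DC$ nor $\ZF+\BPI$ proves that all abelian groups have
divisible hulls.
\end{theorem}

Theorem~\ref{thm:main} is sharp in two respects. If the Noetherian
hypothesis is dropped, or if divisible hulls are required to be unique,
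the resulting statement is equivalent to $\AC$, even without Foundation
(Proposition~\ref{prop:equivalents}).

Our final iteration is organized as in \cite{FMR}. There, the Axiom of Multiple
Choice provides a finite family of bases over each intermediate field, a
larger field is defined from the family as a whole, and the step is
repeated until Hartogs's theorem forces it to stop. We build essential
extensions by a similar iteration. Finite families are not available to us,
because Multiple Choice implies $\AC$ in $\ZF$~\cite{FJ}. We use
countable families indexed by trees instead, and direct limits play
a role like that of the symmetric polynomials of \cite{FMR}. The trees are the
standard ones on classes of binary sequences modulo finite changes
(see \cite{DJK}). That data can be glued along such trees without
compatibility conditions is familiar from the cohomology of hyperfinite
equivalence relations~\cite{FM}. The model is a variant of
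Feferman's~\cite{Feferman}.

Section~\ref{sec:structure} reduces Theorem~\ref{thm:main} to four
statements, which are proved in
Sections~\ref{sec:preliminaries}--\ref{sec:model}.
Theorem~\ref{thm:failure} is proved in Section~\ref{sec:failure}.

\section{Structure of the proof}\label{sec:structure}

The base theory of this section is $\ZF$. Rings have an identity, modules
are unital left modules, and finite sets count as countable. We write
$\OD(p_1,\dots,p_n)$ for the class of sets definable from
$p_1,\dots,p_n$ and ordinals.

The proof has an algebraic half and a forcing half. They are joined by a
hypothesis which says, roughly, that well-orderings of the universe come
in pieces, and that the well-orderings of each piece are arranged in a
countable tree.

\begin{definition}\label{def:tower}
A \emph{tree} is a nonempty countable set $Y$ with a map
$\sigma:Y\to Y$ such that:
\begin{enumerate}
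\item[(a)] $\sigma$ has no periodic point;
\item[(b)] for each $y\in Y$, only finitely many $z\in Y$ satisfy
$\sigma^n(z)=y$ for some $n\in\omega$;
\item[(c)] for all $y,z\in Y$ there are $m,n\in\omega$ with
$\sigma^m(y)=\sigma^n(z)$.
\end{enumerate}
A \emph{tower} is a sequence $\Y=(Y_\alpha,\sigma_\alpha)_{\alpha<\omega_1}$
of trees such that:
\begin{enumerate}
\item[(i)] $y\in\OD(\Y,z)$ whenever $\alpha\le\beta<\omega_1$,
$y\in Y_\alpha$ and $z\in Y_\beta$;
\item[(ii)] every set belongs to $\OD(\Y,y)$ for some $\alpha<\omega_1$
and $y\in Y_\alpha$.
\end{enumerate}
The \emph{tower axiom} $\TW$ states that $\omega_1$ is regular and a
tower exists.
\end{definition}

\begin{overviewtheorem}\label{thm:hulls}
Assume $\TW$. Then $\DC$ holds, and every module over a left Noetherian
ring has a Baer hull.
\end{overviewtheorem}

The second half of the proof shows that this hypothesis leaves room for
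a failure of choice.

\begin{overviewtheorem}\label{thm:model}
If $\ZF$ is consistent, then so is $\ZF+\TW$ together with the existence
of a family of $\aleph_1$ two-element sets with no choice function.
\end{overviewtheorem}

To obtain the model, we add a generic function $x:\omega_1\to2$ and keep,
for each countable initial segment of $x$, the set of its finite
modifications. These sets are the trees of the tower. Each of them splits
into two parity classes, and these pairs have no choice function.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:hulls}, the theory in Theorem~\ref{thm:model} proves
$\DC$ and~(1). It contains~(2). Since $\BPI$ implies choice for pairs,
$\BPI$ fails in it as well.
\end{proof}

We turn to what is needed for Theorem~\ref{thm:hulls}. Whenever $\TW$ is
assumed, a tower $\Y$ is fixed. To \emph{define} an object from given
data will mean to specify it by a formula, independent of the data, whose
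only additional parameter is $\Y$. Operations defined in this sense can
be iterated transfinitely without any choice.

A \emph{test} in an $R$-module $M$ is a homomorphism $\varphi:I\to M$,
where $I$ is a left ideal of $R$. It is \emph{solved} in a module
$E\supseteq M$ if there is $e\in E$ with $\varphi(r)=re$ for all
$r\in I$. The enlargement step solves one test from a given set, although
we cannot prescribe which.

\begin{overviewtheorem}\label{thm:step}
Assume $\TW$. Let $R$ be a left Noetherian ring, $M$ an $R$-module, and
$\Ucal$ a nonempty set of tests in $M$. From $R$, $M$ and $\Ucal$ one can
define an essential extension $M^+$ of $M$ in which at least one member
of $\Ucal$ is solved.
\end{overviewtheorem}

If this step is repeated, with $\Ucal$ the set of tests in the original
module that are still unsolved, then $\Ucal$ shrinks every time. By
Hartogs's theorem it eventually becomes empty. New tests appear along the
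way, but left ideals are finitely generated, so $\omega$ rounds of this
process give a Baer hull. The details are in Section~\ref{sec:hull}.

An extension as in Theorem~\ref{thm:step} is easy to find. The difficulty
is to define one, since there are many candidates and they need not be
isomorphic. However, any two finitely generated candidates embed in a
third. The last ingredient turns this property into a diagram of
candidates, whose direct limit will be $M^+$. An embedding is \emph{over}
$M$ if it is the identity on $M$.

\begin{overviewtheorem}\label{thm:diagram}
Assume $\TW$. Let $M$ be a module, and let $\Ccal$ be a nonempty class of
modules extending $M$ such that any two members of $\Ccal$ embed over $M$
in a common member of $\Ccal$. From $M$ and the parameters defining
$\Ccal$ one can define a tree $(Y,\sigma)$, modules $E_y\in\Ccal$, and
embeddings $j_y:E_y\to E_{\sigma(y)}$ over $M$, for $y\in Y$.
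\end{overviewtheorem}

This is a scheme, with one instance for each formula defining $\Ccal$.
In its proof, each vertex of a tree makes its own choices with its own
well-ordering. The choices cannot conflict, since a tree has no cycles.

\section{Set-theoretic preliminaries}\label{sec:preliminaries}

Our reference for ordinal definability, relative constructibility and
forcing is \cite[Chapters~13--15]{Jech}. The Hartogs number $h(X)$ of a
set $X$ is the least ordinal admitting no injection into $X$.

For a tree $(Y,\sigma)$, write $z\le y$ if $y=\sigma^n(z)$ for some
$n\in\omega$. By Definition~\ref{def:tower}(a), this is a partial order
and the exponent $n$ is unique. By (c), the order is directed. By (b),
each set $\{z:z\le y\}$ is finite, so we may use recursion on its size.

For the rest of this section, assume $\TW$. By
Definition~\ref{def:tower}(i), the class
\[
 N_\alpha=\OD(\Y,y),\qquad y\in Y_\alpha,
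\]
does not depend on $y$, and $N_\alpha\subseteq N_\beta$ for
$\alpha\le\beta$. By (ii), every set lies in some $N_\alpha$. For
$y\in Y_\alpha$, let $\prec_y$ be the canonical well-ordering of
$\OD(\Y,y)=N_\alpha$. It is definable from $\Y$ and $y$, uniformly in
$y$, and every nonempty subclass of $N_\alpha$ has a $\prec_y$-least
element.

For a nonempty class $K$, let $\alpha(K)$ be the least $\alpha$ with
$K\cap N_\alpha\ne\varnothing$, and put
\[
 [K]=\bigl\{\min\nolimits_{\prec_y}(K\cap N_{\alpha(K)}):
            y\in Y_{\alpha(K)}\bigr\}.
\]
This is a nonempty countable subset of $K$, defined from the parameters
that define $K$. The operation $K\mapsto[K]$ is our substitute for
Multiple Choice.

\begin{lemma}\label{lem:dc}
Assume $\TW$.
\begin{enumerate}
\item For every countable family of nonempty sets there is
$\beta<\omega_1$ such that $N_\beta$ meets each member of the family.
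\item Countable choice holds. In particular, countable unions of
countable sets are countable.
\item $\DC$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $\beta$ be the supremum of the ordinals $\alpha(K)$, for $K$
in the family. It is countable because $\omega_1$ is regular. For (2),
fix one $y\in Y_\beta$ and send each $K$ to the $\prec_y$-least element
of $K\cap N_\beta$.

For (3), let $\rho$ be a relation on a set $X$ in which every point has a
successor, and let $x_0\in X$. Put $S_0=\{x_0\}$ and
\[
 S_{n+1}=S_n\cup\bigcup_{x\in S_n}\bigl[\{x'\in X:x\mathrel\rho x'\}\bigr].
\]
By (2), the set $S=\bigcup_nS_n$ is countable, and each of its points has
a successor in $S$. Fix a well-ordering of $S$. Starting from $x_0$ and
always passing to the least successor in $S$ gives the required sequence.
\end{proof}

\section{Elementary module theory}\label{sec:modules}

Here we collect the facts on essential extensions that will be used.
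They are classical, and we include proofs to show that $\ZF+\DC$, the
theory of this section, is enough for them. A ring is \emph{left
Noetherian} if each of its left ideals is finitely generated.

An extension $M\subseteq E$ is \emph{essential} if every nonzero
$e\in E$ has a nonzero multiple $re$ in $M$. Equivalently, every nonzero
submodule of $E$ meets $M$ nontrivially. We call the extension
\emph{finitely generated} if $E/M$ is a finitely generated module.

An embedding $j:M\to E$ can be converted into an inclusion without making
choices: rename $j(m)$ as $m$, and rename every other $e\in E$ as the
ordered pair $(M,e)$, which does not belong to $M$. We do this tacitly
when forming quotients and direct limits.

\begin{lemma}\label{lem:essential}
Let $M\subseteq E$ be an essential extension.
\begin{enumerate}
\item Every essential extension of $E$ is an essential extension of $M$.
\item A homomorphism with domain $E$ that is injective on $M$ is
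injective.
\item The direct limit of a nonempty directed system of essential
extensions of $M$, with embeddings over $M$ as transition maps, is an
essential extension of $M$. Each member of the system embeds in it over
$M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), multiply a nonzero element first into $E\setminus\{0\}$ and then
into $M\setminus\{0\}$. For (2), the kernel meets $M$ trivially. In (3),
the limit is the usual quotient of the disjoint union of the system. The
canonical maps into it are injective because the transition maps are.
Every element lies in the image of one of them, so every nonzero element
has a nonzero multiple in $M$.
\end{proof}

Fix a left Noetherian ring $R$ for the remainder of the section.

\begin{lemma}\label{lem:maximal}
Every nonempty set of submodules of a finitely generated $R$-module has a
maximal member.
\end{lemma}

\begin{proof}
Every submodule of $R^n$ is finitely generated, by induction on $n$: its
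projection to the last coordinate is a left ideal, and the kernel of that
projection is a submodule of $R^{n-1}$. The same then holds for
submodules of quotients of $R^n$. Considering unions, we see that a
finitely generated module has no strictly increasing $\omega$-sequence of
submodules. A nonempty set of submodules with no maximal member would
give such a sequence by $\DC$.
\end{proof}

\begin{lemma}\label{lem:quotient}
Let $M\subseteq P$ be a finitely generated extension of $R$-modules.
Then there are a finitely generated essential extension $E$ of $M$ and a
homomorphism $P\to E$ that is the identity on $M$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:maximal}, among the submodules $K\subseteq P$ with
$K\cap M=0$ there is one for which $(K+M)/M$ is maximal. If
$K\subseteq K'$ and $K'\cap M=0$, then $K'+M=K+M$, and hence $K'=K$.

Put $E=P/K$. The module $M$ embeds in $E$, and the quotient is finitely
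generated. If $K'/K$ is a nonzero submodule of $E$, then $K'\cap M\ne0$
by the preceding paragraph. Thus the extension is essential.
\end{proof}

\begin{lemma}\label{lem:amalgam}
Let $M$ be an $R$-module.
\begin{enumerate}
\item Every test in $M$ is solved in some finitely generated essential
extension of $M$.
\item Any two finitely generated essential extensions of $M$ embed over
$M$ in a common finitely generated essential extension of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a test $\varphi:I\to M$, let
\[
 P=(M\oplus R)/\{(\varphi(r),-r):r\in I\}.
\]
Then $M$ embeds in $P$ with cyclic quotient, and the class $e$ of $(0,1)$
satisfies $re=\varphi(r)$ for $r\in I$. The image of $e$ under the
homomorphism of Lemma~\ref{lem:quotient} is the solution required in~(1).

Given extensions $E_1$ and $E_2$ as in (2), let
\[
 P=(E_1\oplus E_2)/\{(m,-m):m\in M\}.
\]
This is a finitely generated extension of $M$. Let $P\to E$ be given by
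Lemma~\ref{lem:quotient}. The composites $E_i\to P\to E$ are the identity
on $M$, so they are injective by Lemma~\ref{lem:essential}(2).
\end{proof}

\section{Countable families of extensions}\label{sec:families}

Throughout this section $\TW$ is assumed. By Lemma~\ref{lem:dc}, the
results of Section~\ref{sec:modules} are available.

\begin{proof}[Proof of Theorem~\ref{thm:diagram}]
All embeddings in this proof are over $M$. We first replace $\Ccal$ by a
countable set. For $E,E'\in\Ccal$, let $K(E,E')$ be the class of members
of $\Ccal$ in which both $E$ and $E'$ embed. It is nonempty by
hypothesis. Define
\[
 S_0=[\Ccal],\qquad
 S_{n+1}=S_n\cup\bigcup_{E,E'\in S_n}[K(E,E')],\qquad
 S=\bigcup_{n\in\omega}S_n.
\]
By Lemma~\ref{lem:dc}(2), $S$ is a nonempty countable subset of $\Ccal$.
Any two members of $S$ embed in a common member of $S$. Composing
embeddings, we obtain the same for any finite number of members.

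Next we choose a level of the tower. Let $\beta<\omega_1$ be the least
ordinal such that
\begin{itemize}
\item $S\subseteq N_\beta$, and
\item whenever $E,E'\in S$ and $E$ embeds in $E'$, some embedding of $E$
in $E'$ belongs to $N_\beta$.
\end{itemize}
Such an ordinal exists by Lemma~\ref{lem:dc}(1), applied to the
singletons $\{E\}$ for $E\in S$ and to the countably many nonempty sets
of embeddings. Put $(Y,\sigma)=(Y_\beta,\sigma_\beta)$.

We define $E_y\in S$ by recursion on the size of $\{z:z\le y\}$. The set
$\sigma^{-1}(\{y\})$ is finite, possibly empty, and $E_z$ has already
been defined for each of its elements $z$. Let $E_y$ be the
$\prec_y$-least member of $S$ in which all these $E_z$ embed. Then $E_y$
embeds in $E_{\sigma(y)}$ for every $y\in Y$. Let $j_y$ be the
$\prec_y$-least embedding $E_y\to E_{\sigma(y)}$ that belongs to
$N_\beta$.

The set $S$, the ordinal $\beta$ and the families $(E_y)_{y\in Y}$ and
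$(j_y)_{y\in Y}$ have all been specified in terms of $\Y$, $M$ and the
parameters defining $\Ccal$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
Let $\Ccal$ be the class of finitely generated essential extensions of
$M$ in which at least one member of $\Ucal$ is solved. It is defined from
$R$, $M$ and $\Ucal$, and it is nonempty by Lemma~\ref{lem:amalgam}(1).
An embedding over $M$ carries a solution of a test in $M$ to a solution
of the same test. Hence, by Lemma~\ref{lem:amalgam}(2), any two members
of $\Ccal$ embed over $M$ in a member of $\Ccal$.

Let $(Y,\sigma)$, $(E_y)_{y\in Y}$ and $(j_y)_{y\in Y}$ be given by
Theorem~\ref{thm:diagram}. For $z\le y$, let $n$ be the unique exponent
with $y=\sigma^n(z)$, and put
\[
 j_{z,y}=j_{\sigma^{n-1}(z)}\circ\dots\circ j_{\sigma(z)}\circ j_z
 :E_z\longrightarrow E_y,
\]
with $j_{z,z}$ the identity. Uniqueness of the exponents gives
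$j_{y,w}\circ j_{z,y}=j_{z,w}$ for $z\le y\le w$. So these maps form a
direct system over the directed set $(Y,\le)$. Define
\[
 M^+=\varinjlim_{y\in Y}E_y.
\]
By Lemma~\ref{lem:essential}(3), $M^+$ is an essential extension of $M$
in which every $E_y$ embeds over $M$. Since $Y\ne\varnothing$ and
$E_y\in\Ccal$, some member of $\Ucal$ is solved in $M^+$.
\end{proof}

\section{Constructing a hull}\label{sec:hull}

We keep the assumption $\TW$ and iterate the enlargement step. The first
iteration deals with the tests in one given module.

\begin{lemma}\label{lem:round}
From a left Noetherian ring $R$ and an $R$-module $M$ one can define an
essential extension $M^\sharp$ of $M$ in which every test in $M$ is
solved.
\end{lemma}

\begin{proof}
Let $\Tcal$ be the set of tests in $M$. We define an increasing sequence
of modules $M_\xi$ by recursion on the ordinals, writing $\Ucal_\xi$ for
the set of members of $\Tcal$ that are not solved in $M_\xi$.
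\begin{enumerate}
\item $M_0=M$.
\item If $\Ucal_\xi\ne\varnothing$, then $M_{\xi+1}$ is the extension of
$M_\xi$ that Theorem~\ref{thm:step} defines from $R$, $M_\xi$ and
$\Ucal_\xi$. Here the members of $\Ucal_\xi$ are regarded as tests in
$M_\xi$.
\item If $\Ucal_\xi=\varnothing$, then $M_{\xi+1}=M_\xi$.
\item If $\xi$ is a limit ordinal, then $M_\xi=\bigcup_{\eta<\xi}M_\eta$.
\end{enumerate}
By Lemma~\ref{lem:essential} and induction, each $M_\xi$ is an essential
extension of $M$. The sets $\Ucal_\xi$ decrease with $\xi$, and
$\Ucal_{\xi+1}\ne\Ucal_\xi$ whenever $\Ucal_\xi$ is nonempty.

If $\Ucal_\xi$ were nonempty for all $\xi<h(\Pow(\Tcal))$, then
$\xi\mapsto\Ucal_\xi$ would be an injection of $h(\Pow(\Tcal))$ into
$\Pow(\Tcal)$, which is impossible. Let $\xi$ be least with
$\Ucal_\xi=\varnothing$, and put $M^\sharp=M_\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hulls}]
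Lemma~\ref{lem:dc} gives $\DC$. Let $M$ be a module over a left
Noetherian ring $R$. Using Lemma~\ref{lem:round}, define
\[
 H_0=M,\qquad H_{n+1}=H_n^\sharp,\qquad H=\bigcup_{n\in\omega}H_n.
\]
By Lemma~\ref{lem:essential}, $H$ is an essential extension of $M$. Let
$\varphi:I\to H$ be a test. Since $I$ is finitely generated, the range of
$\varphi$ lies in some $H_n$, so $\varphi$ is solved in $H_{n+1}$.
Therefore $H$ is Baer-injective, and it is a Baer hull of $M$.
\end{proof}

\section{A model of the tower axiom}\label{sec:model}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Start with a model of $V=L$, and force with finite partial functions from
$\omega_1$ to $2$. Let $G$ be generic, and put $x=\bigcup G$. The forcing
has the countable chain condition, so $\omega_1^L$ is a regular cardinal
in $L[G]$. For $\alpha<\omega_1$, let
\[
 Y_\alpha=\bigl\{y\in2^{\omega+\alpha}:
     y\text{ differs from }x\rest(\omega+\alpha)
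     \text{ in finitely many places}\bigr\},
\]
and let $e_\alpha:\omega\to\omega+\alpha$ be the first bijection in the
canonical well-ordering of $L$. By genericity, each $y\in Y_\alpha$ takes
the value $1$ infinitely often. Let $k(y)$ be the least $k$ with
$y(e_\alpha(k))=1$, and let $\sigma_\alpha(y)$ be obtained from $y$ by
changing the value at $e_\alpha(k(y))$ to $0$. Put
\[
 \Y=(Y_\alpha,\sigma_\alpha)_{\alpha<\omega_1},\qquad N=L(T),
\]
where $T$ is the transitive closure of $\{\Y\}$. Then $N$ is a model of
$\ZF$ with $L\subseteq N\subseteq L[G]$. In particular,
$\omega_1^N=\omega_1^L$, and this cardinal is regular in $N$.

We check in $N$ that each $(Y_\alpha,\sigma_\alpha)$ is a tree. The set
$Y_\alpha$ is countable, as it consists of the finite modifications of
any one of its elements. Condition (a) holds because
$k(\sigma_\alpha(y))>k(y)$. If $\sigma_\alpha^n(z)=y$, then $z$ and $y$
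agree at $e_\alpha(k)$ for all $k\ge k(y)$, which gives (b). Finally,
given $y,z\in Y_\alpha$, take $m$ such that they agree at $e_\alpha(k)$
for all $k\ge m$. Iterating $\sigma_\alpha$ on either of them leads to
the sequence that is $0$ at $e_\alpha(k)$ for $k<m$ and agrees with both
elsewhere. This gives (c).

Next we check that $\Y$ is a tower in $N$. If $\alpha\le\beta$,
$y\in Y_\alpha$ and $z\in Y_\beta$, then $y$ is obtained from
$z\rest(\omega+\alpha)$ by changing finitely many values. These changes
are described by finitely many ordinals, so (i) holds. Every element of
$L(T)$ is definable in $L(T)$ from $T$, ordinals, and finitely many
elements of $T$. The set $T$ is definable from $\Y$, and each of its
elements is ordinal definable from $\Y$ and finitely many members of
$\bigcup_\alpha Y_\alpha$. By (i), finitely many such members can be
replaced by a single one from a high enough level. Thus (ii) holds, and
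$N\models\TW$.

It remains to find the pairs. Call two elements of $Y_\alpha$ equivalent
if they differ in an even number of places, and let $P_\alpha$ be the set
of equivalence classes. Each $P_\alpha$ has two elements, and
$(P_\alpha)_{\alpha<\omega_1}\in N$. Suppose that $f\in N$ satisfies
$f(\alpha)\in P_\alpha$ for all $\alpha<\omega_1$. By (i) and (ii), there
is $\alpha$ such that $f$ is defined in $N$ by some formula from $\Y$,
$x\rest(\omega+\alpha)$ and ordinals. Put $\beta=\alpha+\omega$. Take
$p\in G$ that decides the statement
\begin{equation}\label{eq:parity}
 x\rest(\omega+\beta)\in f(\beta),
\end{equation}
where $x$, $\Y$, $N$ and $f$ are given by their definitions from the
generic filter.

Choose $\xi\notin\dom p$ with $\omega+\alpha\le\xi<\omega+\beta$, and let
$x'$ be obtained from $x$ by changing the value at $\xi$. The
corresponding filter $G'$ is generic, contains $p$, and satisfies
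$L[G']=L[G]$. It yields the same $\Y$, the same $N$ and the same
$x\rest(\omega+\alpha)$, and therefore the same $f$. Since $p$ decides
\eqref{eq:parity},
\[
 x\rest(\omega+\beta)\in f(\beta)\iff x'\rest(\omega+\beta)\in f(\beta).
\]
These two sequences differ in exactly one place, so exactly one of them
belongs to $f(\beta)$. This is a contradiction.
\end{proof}

\section{A group with no divisible hull}\label{sec:failure}

This section proves Theorem~\ref{thm:failure}, using Cohen's basic model
and its analogues at higher cardinals.

Start again with a model of $V=L$, and let $\kappa$ be an infinite
regular cardinal. Force with the partial functions from
$\kappa\times\kappa$ to $2$ of size less than $\kappa$, and let $G$ be
generic. The forcing adds no sequences of ordinals of length less than
$\kappa$. For $\xi<\kappa$, let $a_\xi\in2^\kappa$ be the $\xi$th row of
$\bigcup G$. These rows are distinct. Put $A=\{a_\xi:\xi<\kappa\}$.

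We argue in $L[G]$. A \emph{list} is an injective sequence of elements of
$A$ of length less than $\kappa$. A set is \emph{supported} by a list $s$
if it is ordinal definable from $A$ and $s$. Since short sequences of
ordinals are constructible, a set supported by $s$ is supported by every
list whose range contains that of $s$. Let $W$ be the class of sets that
are hereditarily supported by lists. It is a transitive model of $\ZF$.

The model $W$ contains every sequence in $L[G]$ of fewer than $\kappa$ of
its elements. Indeed, the supporting lists can be merged into one, and
the sequence of ordinal parameters and formulas used is constructible.
Hence $W$ satisfies $\DC_\lambda$ for all $\lambda<\kappa$. For
$\kappa=\omega$, it is the model in which Halpern and L\'evy proved
$\BPI$~\cite{HL}; see \cite{Repicky} for this presentation of it.

We need the following standard symmetry property.

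\begin{lemma}\label{lem:copy}
Let $s$ and $b$ be lists with disjoint ranges, and suppose that
$\psi(A,s,b)$ holds in $L[G]$, where $\psi$ may have ordinal parameters.
For every $t\subseteq A$ of size less than $\kappa$ there is a list $c$,
of the same length as $b$, such that $\ran c$ is disjoint from
$t\cup\ran s$ and $\psi(A,s,c)$ holds in $L[G]$.

In particular, a finite subset of $A$ supported by $s$ is contained in
$\ran s$.
\end{lemma}

\begin{proof}
Write $b=(a_{\eta_i})_{i<\lambda}$. The sequences of indices of $s$ and
$b$ belong to $L$. Take $p\in G$ forcing $\psi$ of the canonical names
for $A$, $s$ and $b$. Let $J\in L$ be a subset of $\kappa$ of size less
than $\kappa$ that contains the indices of all elements of
$t\cup\ran s\cup\ran b$ and of all rows meeting $\dom p$.

By density, there is in $L$ a sequence $(\zeta_i)_{i<\lambda}$ of
distinct elements of $\kappa\setminus J$ such that, for each $i$, the row
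$a_{\zeta_i}$ extends row $\eta_i$ of $p$. Exchanging rows $\eta_i$ and
$\zeta_i$ for all $i$ turns $G$ into a generic filter that still contains
$p$. It gives the same extension, the same $A$ and the same $s$, and it
replaces $b$ by $c=(a_{\zeta_i})_{i<\lambda}$. Hence $\psi(A,s,c)$ holds.

For the last assertion, suppose that $F\subseteq A$ is finite and
supported by $s$, and that $a\in F\setminus\ran s$. Apply the first part
to the statement $a\in F$, with $b=(a)$ and $t=F$. We obtain an element
of $F$ that lies outside $F$.
\end{proof}

For a set $X$, let $B_X$ be the group of pairs $(u,w)$ of finitely
supported functions $u:X\to\Z/4\Z$ and $w:X\times X\to\Z/2\Z$ such that,
for every $a\in X$,
\begin{equation}\label{eq:sums}
 \sum_{a'\in X}w(a,a')=0,\qquad
 \sum_{a'\in X}w(a',a)=u(a)\bmod2.
\end{equation}
We regard $w$ as a matrix, so that \eqref{eq:sums} prescribes its row and
column sums. Writing $\delta$ for point masses, put
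$\hat a=(2\delta_a,0)\in B_X$. For distinct $a,a'\in X$, the pair
$(\delta_a-\delta_{a'},\,\delta_{(a,a)}+\delta_{(a,a')})$ belongs to
$B_X$. Doubling it shows that
\begin{equation}\label{eq:double}
 \hat a-\hat a'\in2B_X.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:failure}]
Let $B$ be the direct sum of the groups $B_X$, where $X$ ranges over the
subsets of $A$ whose complement in $A$ has size less than $\kappa$. This
group belongs to $W$ and has exponent $4$. Suppose that $D\in W$ is a
divisible hull of $B$. Every element of $D$ of order $2$ then lies in
$B$.

Let the list $s$ support $D$, and put $X=A\setminus\ran s$. From now on
$\hat a$ is taken in the summand $B_X$ of $B$. Fix $a\in X$ and $d\in D$
with $2d=\hat a$. There is a list $b$ in $X$, with $b_0=a$, such that $d$
is ordinal definable from $A$, $s$ and $b$. Write $d=\tau(b)$, where the
operation $\tau$ is ordinal definable from $A$ and $s$. Two applications
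of Lemma~\ref{lem:copy} give lists $c$ and $e$ in $X$ such that $b,c,e$
have pairwise disjoint ranges and
\[
 \tau(\ell)\in D,\qquad 2\tau(\ell)=\hat\ell_0
 \qquad\text{for }\ell\in\{b,c,e\}.
\]

Let $\ell,m\in\{b,c,e\}$ be distinct. By \eqref{eq:double}, there is
$g\in B$ with $2g=2(\tau(\ell)-\tau(m))$. The element
$\tau(\ell)-\tau(m)-g$ has order at most $2$, so
$\tau(\ell)-\tau(m)\in B$. Let $(u_{\ell m},w_{\ell m})$ be its component
in $B_X$. Then $2u_{\ell m}=2\delta_{\ell_0}-2\delta_{m_0}$, so
\begin{equation}\label{eq:u}
 u_{\ell m}\equiv\delta_{\ell_0}+\delta_{m_0}\pmod2.
\end{equation}
The finite set of elements of $X$ that index a nonzero row or column of
$w_{\ell m}$ is supported by the concatenation of $s$, $\ell$ and $m$.
By Lemma~\ref{lem:copy}, it is contained in $\ran\ell\cup\ran m$.

Now $w_{bc}=w_{be}+w_{ec}$. The first summand has no nonzero row or
column indexed in $\ran c$, and the second has none indexed in $\ran b$.
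Therefore $w_{bc}$ vanishes on $\ran b\times\ran c$ and on
$\ran c\times\ran b$. It follows that all nonzero entries of $w_{bc}$ in
a row or column indexed in $\ran b$ lie in the block
$\ran b\times\ran b$.

We add the entries of this block in two ways. Adding by rows gives $0$,
by \eqref{eq:sums}. Adding by columns gives $1$, by \eqref{eq:sums} and
\eqref{eq:u}, since $b_0\in\ran b$ and $c_0\notin\ran b$. This
contradiction shows that $B$ has no divisible hull in $W$. The cases
$\kappa=\omega_1$ and $\kappa=\omega$ give the two unprovability
statements.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

By Theorems~\ref{thm:main} and~\ref{thm:failure}, the existence of
divisible hulls is strictly weaker than $\AC$, and it neither implies nor
follows from $\BPI$. The other parts of the classical theory of hulls
behave differently: each of the following statements recovers $\AC$. The
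proof is in the spirit of Blass's proof of Theorem~\ref{thm:blass}, and
its first step is a familiar argument from the theory of multiple choice
(cf.\ \cite{Levy}).

\begin{proposition}\label{prop:equivalents}
In $\ZF$ without the Axiom of Foundation, the following are equivalent:
\begin{enumerate}
\item $\AC$;
\item every module over every commutative ring has a Baer hull;
\item any two divisible hulls of an abelian group $B$ are isomorphic over
$B$;
\item every divisible abelian group that contains a group $B$ contains a
divisible hull of $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
The classical proofs of (2)--(4) from $\AC$ make no use of Foundation.
For the converses, fix a set $X$. Below, $S$ ranges over the nonempty
subsets of $X$, $p$ ranges over the primes, and $\Sigma v$ is the sum of
the values of a finitely supported function $v$.

It suffices to find a family of vectors $v_{S,p}\in\F_p^{(S)}$ with
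$\Sigma v_{S,p}=1$. Indeed, the support of $v_{S,2}$ is then a nonempty
finite subset of $S$. If $S$ is finite with more than one element, let
$p$ be the least prime dividing $|S|$. A constant function on $S$ has sum
$0$ in $\F_p$, so $v_{S,p}$ is not constant. The points where it takes
its least value in $\{0,\dots,p-1\}$ form a nonempty proper subset of
$S$. Repeating this step selects one element from each $S$.

Assume (2). Put $V=\bigoplus_{S,p}\F_p^{(S)}$, and let $U\subseteq V$
consist of the elements all of whose components have sum $0$. Make
$R=\Z\oplus V$ a commutative ring with $V^2=0$, so that $U$ is an ideal.
Let $E$ be a Baer hull of the $R$-module $U$, and take $e\in E$ with
$ue=u$ for all $u\in U$. For $a\in S$, consider the point mass $\delta_a$
in the summand indexed by $(S,p)$. The element $\delta_ae$ is annihilated
by $V$ and by $p$, so it generates a submodule of order $1$ or $p$. As
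$E$ is essential over $U$, we have $\delta_ae\in U$. The element
$\delta_a-\delta_ae$ of $V$ does not depend on $a\in S$, because
$\delta_a-\delta_{a'}\in U$. Its component at $(S,p)$ has sum $1$, and we
take it as $v_{S,p}$.

For (3) and (4), let $T_p=\Z[1/p]/\Z$, and consider the subgroups
\[
 E_{S,p}=\{(v,t):\Sigma v=pt\},\qquad E'_{S,p}=\{(v,t):\Sigma v=0\}
\]
of $T_p^{(S)}\times T_p$. Each is an extension of the divisible group
$T_p$ by the divisible group $\{v\in T_p^{(S)}:\Sigma v=0\}$, and hence
is divisible. So are the direct sums $E=\bigoplus_{S,p}E_{S,p}$ and
$E'=\bigoplus_{S,p}E'_{S,p}$. Let $c_{S,p}$ be the element $(0,1/p)$ of
the summand indexed by $(S,p)$. If $d\in E$ satisfies $pd=c_{S,p}$, and
$(v,t)$ is its component at $(S,p)$, then $pv=0$ and $\Sigma v=pt=1/p$.
Identifying the multiples of $1/p$ with $\F_p$, we may call $v$ the
\emph{vector of $d$}; it is a candidate for $v_{S,p}$.

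Assume (3). The groups $E_{S,p}$ and $E'_{S,p}$ have the same subgroup of
elements annihilated by $p$. Thus $E$ and $E'$ are both divisible hulls
of the direct sum $B$ of these subgroups, and $c_{S,p}\in B$. An
isomorphism $E'\to E$ over $B$ sends $(0,1/p^2)\in E'_{S,p}$ to an
element $d$ with $pd=c_{S,p}$. Let $v_{S,p}$ be the vector of $d$.

Assume (4). Let $B$ be generated by the elements $c_{S,p}$, and let
$H\subseteq E$ be a divisible hull of $B$. Any two solutions of
$pd=c_{S,p}$ in $H$ differ by an element annihilated by $p$, which lies
in $B$. They therefore have the same vector, and we take it as
$v_{S,p}$.
\end{proof}

In particular, in the model of Section~\ref{sec:model} every abelian
group has a divisible hull, but some group has two hulls that are not
isomorphic over it.

Two questions are left open by our argument. The regularity of $\omega_1$
and the countability of the trees were both used to find the level
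$\beta$ in Section~\ref{sec:families}, and together they give $\DC$. We
do not know whether the existence of divisible hulls implies countable
choice in $\ZF$. In the other direction, we do not know whether it is
consistent with $\ZF+\DC_{\omega_1}+\neg\AC$.

\end{document}
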